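\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fp}{{\mathfrak p}}
\DeclareMathOperator{\arcosh}{arcosh}

\title[Multiquadratic fields of exponent $3$ without ERH]
{Imaginary multiquadratic number fields with class group of exponent $3$
without the extended Riemann hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are exactly $395$ imaginary multiquadratic fields,
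$17$ of them quadratic, whose class group has exponent $3$.
This removes ERH from a theorem of Kl\"uners and Komatsu.
The proof combines Scholz's reflection theorem with the recent exclusion
of real zeros of Dirichlet $L$-functions near $1$.
For every other exponent we give an explicit bound for the discriminants,
and for exponent $5$ a partial completeness result.
\end{abstract}

\maketitle

\section{Introduction}

The exponent of a class group gives no direct control of its order, so
fields of given exponent are harder to list than fields of given class
number. Boyd and Kisilevsky \cite{BK} and Weinberger \cite{We} prove
ineffectively that only finitely many imaginary quadratic fields have
exponent $3$. Heath-Brown \cite{HB} does the same for the exponents $5$
and $6$. Elsenhans, Kl\"uners and Nicolae \cite{EKN} list the imaginary
quadratic fields of exponent $3$ and $5$ under the extended Riemann
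hypothesis (ERH). Kl\"uners and Komatsu \cite{KK} extend these lists, again
under ERH, to all imaginary $n$-quadratic fields. Here a field is called
$n$-quadratic if it is Galois over $\Q$ with group $C_2^n$, $n\geq1$, and
$C_m$ denotes the cyclic group of order $m$.

Recently OpenAI \cite{OA1} obtained the zero-free half-plane
$\operatorname{Re}s>7/8$ for all Dirichlet $L$-functions. Frei, Sofos and
Widmer \cite{FSW} apply such half-planes to small split primes and to torsion
in class groups. Kimura \cite{Ki} uses an explicit exclusion of Siegel zeros
to list the imaginary quadratic fields of class number at most $2000$. As far
as we know, the list for exponent $3$ has remained dependent on ERH even for
$n=1$ (cf.\ \cite[Theorem 1.3]{ARSX}). Our results are the following.

\begin{theorem}\label{main3}
There are exactly $395$ imaginary $n$-quadratic fields with class group of
exponent $3$, namely those found in \cite{EKN} and \cite{KK}. They are
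distributed as follows.
\[
\begin{array}{|c|r|r|r|r|r|}
\hline
 & C_3 & C_3^2 & C_3^3 & C_3^4 & \text{\rm total}\\ \hline
n=1 & 16 & 1 & 0 & 0 & 17\\ \hline
n=2 & 163 & 122 & 32 & 1 & 318\\ \hline
n=3 & 23 & 29 & 7 & 1 & 60\\ \hline
\end{array}
\]
\end{theorem}

\begin{theorem}\label{main5}
Let $K$ be an imaginary $n$-quadratic field with class group of exponent $5$.
\newline
(1) Every prime ramified in $K$ is less than $10^{66}$.
\newline
(2) Assume $n=3$. Then either $K$ is one of the $51$ fields found in
\cite{KK}, or $K$ contains two imaginary quadratic fields of exponent $5$
whose discriminants have absolute values between $3.1\cdot10^{20}$ and
$10^{54}$.
\end{theorem}

\begin{theorem}\label{mainE}
Let $K$ be an imaginary $n$-quadratic field with class group of exponent $E$,
even or odd. Then the discriminant of every imaginary quadratic subfield of
$K$ has absolute value less than $(10E)^{32E}$. In particular, there are only
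finitely many such $K$ for each $E$.
\end{theorem}

\begin{remark}
None of these theorems assumes ERH. We quote the zero-free half-plane
(Theorem~\ref{QRH}), whose proof is so far an unrefereed preprint, and those
computations of \cite{EKN,KK} which do not depend on ERH. For
Theorem~\ref{main3} we only need that quadratic $L$-functions have no
\emph{real} zero in $(31/32,1)$. This also follows from each of the weaker
half-planes in \cite{OA2} and \cite{CT}.
\end{remark}

\begin{remark}
The finiteness in Theorem~\ref{mainE} follows from the half-plane by the
argument of \cite{BK}, and our contribution there is the explicit bound. For
exponent $3$ that argument leaves a range of discriminants far beyond the
computations (Remark~\ref{notenough}). We close this gap with a numerical form
of the reflection argument of Ellenberg and Venkatesh \cite{EV}. We have not
been able to close the gap for exponent $5$, so the completeness of that list
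remains open.
\end{remark}

\section{Reduction to imaginary quadratic subfields}

We write $\Cl(K)$, $h(K)$ and $E(K)$ for the class group of a number field
$K$, its order and its exponent. Throughout, $k$ is an imaginary quadratic
field with discriminant $-D<0$ and character $\chi$. We put
$D_0=3.1\cdot10^{20}$, so that $\log D_0=47.183\ldots$.

The prime discriminants are $-4,\pm8$ and $(-1)^{(p-1)/2}p$ for odd primes
$p$. We denote them by $p^*,q^*$, and the underlying primes by $p,q$. For a
fixed odd $u$ let
\begin{align*}
I&=\{p^*<0 : E(\Q(\sqrt{p^*}))\text{ divides }u\},\\
R_{p^*}&=\{q^*>0 : q\ne p,\ E(\Q(\sqrt{p^*q^*}))\text{ divides }2u\}
\qquad(p^*\in I).
\end{align*}

\begin{theorem}[Kl\"uners and Komatsu {\cite[Theorem 12 and \S3]{KK}}]
\label{KKforms}
Let $K$ be an imaginary $n$-quadratic field with $E(K)\mid u$. Then $n\leq3$
and $K=\Q(\sqrt{p_1^*},\dots,\sqrt{p_n^*})$, where $p_1^*<0$ and only $p_n^*$
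can be positive. The negative $p_i^*$ belong to $I$. If $p_n^*>0$, then
$p_n^*\in R_{p_i^*}$ for all $i<n$.
\end{theorem}

If $K$ contains $\Q(\sqrt{-4},\sqrt{-8})$, one takes $-4$ and $-8$ among the
$p_i^*$. For $u=3$ and $u=5$, the lists in \cite{KK} are obtained by testing
the fields of this shape that are built from certain finite sets
$\tilde I\subseteq I$ and $\tilde R_{p^*}\subseteq R_{p^*}$. ERH serves only
to show that $\tilde I=I$ and $\tilde R_{p^*}=R_{p^*}$ (see the end of
\cite[\S3]{KK}). The set $\tilde I$ consists of the $p^*\in I$ with
$|p^*|\leq D_0$, and comes from the following unconditional computation.

\begin{theorem}[Elsenhans, Kl\"uners and Nicolae {\cite[Theorem 1]{EKN}}]
\label{EKNtable}
The fields $k$ with $D\leq D_0$ and $E(k)\in\{1,2,3,5,6\}$ are counted by the
table
\[
\begin{array}{|c|r|r|r|r|r|}
\hline
E(k)&1&2&3&5&6\\ \hline
\text{\rm number of fields}&9&56&17&27&432\\ \hline
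\text{\rm largest }D&163&5460&4027&37363&5761140\\ \hline
\end{array}
\]
\end{theorem}

We need two standard lemmas.

\begin{lemma}\label{subfield}
If $k$ is contained in an $n$-quadratic field $K$, then $E(k)\mid 2E(K)$.
\end{lemma}

\begin{proof}
Let $H$ be the Hilbert class field of $k$. The cokernel of the norm map
$\Cl(K)\to\Cl(k)$ is isomorphic to $\Gal(K\cap H/k)$, which is killed by $2$.
\end{proof}

\begin{lemma}[cf.\ \cite{BK} and {\cite[Lemma 28]{KK}}]\label{split}
Let $\ell$ be a prime which splits in $k$.
\newline
(1) If $E(k)\mid e$, then $D<4\ell^e$.
\newline
(2) If $E(k)\mid 2u$, then $q\leq4\ell^u$ for every prime $q\mid D$.
\end{lemma}

\begin{proof}
An integer of $k$ which is not in $\Z$ has norm at least $D/4$. Let $\fl$ be
a prime ideal above $\ell$. For (1) we apply this to a generator of $\fl^e$.
Equality is excluded because $\ell\nmid D$.

For (2) we may assume that $q$ is odd. By genus theory there is a product
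$\fd$ of distinct ramified prime ideals such that $\fd\fl^u$ is principal.
After multiplying $\fd$ by $\sqrt{-D}$ and removing rational factors, if
necessary, we have $q\nmid N\fd$. Then $D/4\leq \ell^uN\fd\leq\ell^uD/q$.
\end{proof}

\section{Finiteness of the families without ERH}

\begin{theorem}[OpenAI \cite{OA1}]\label{QRH}
No Dirichlet $L$-function, including $\zeta(s)$, has a zero with
$\operatorname{Re}s>7/8$.
\end{theorem}

\begin{theorem}[Weil's explicit formula, see Poitou \cite{Po}]\label{Weil}
Let $F$ be an even, continuous, piecewise smooth real function with compact
support and $F(0)=1$. Put $\Phi(s)=\int_{\R}F(t)e^{(s-1/2)t}\,dt$. Then
\begin{multline*}
\log D=2(\gamma+\log8\pi)-\int_0^\infty\frac{1-F(t)}{\sinh(t/2)}\,dt
-4\int_0^\infty F(t)\cosh(t/2)\,dt\\
+\sum_\rho\operatorname{Re}\Phi(\rho)
+2\sum_{\fp}\sum_{m\geq1}\frac{\log N\fp}{N\fp^{m/2}}F(m\log N\fp).
\end{multline*}
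Here $\gamma$ is Euler's constant, $\rho$ runs over the nontrivial zeros of
$\zeta_k$, and $\fp$ runs over the prime ideals of $k$.
\end{theorem}

Fix $T\geq24$. Let $g(v)=\sinh(v/8)$ for $|v|\leq T/2$ and $g(v)=0$ otherwise,
and define
\[
f(t)=\int_\R g(v)g(v+t)\,dv\Big/\int_\R g(v)^2\,dv.
\]
The function $f$ is even and continuous, vanishes for $|t|\geq T$, satisfies
$|f|\leq f(0)=1$, and has a nonnegative Fourier transform.

\begin{lemma}\label{testf}
We have $f(t)\geq1-t/6$ for $0\leq t\leq6$, and
\[
-4\int_0^\infty f(t)e^{t/8}\,dt\geq 8e^{T/8}-2.3\,T+16.
\]
\end{lemma}

\begin{proof}
Put $z=T/8\geq3$, $\varphi(\tau)=f(8\tau)$ and
$\kappa=(\cosh z-1)/(\sinh z-z)$. We have $\kappa\leq1.3$, because
$1.3(\sinh z-z)-\cosh z+1$ is positive at $z=3$ and increasing for $z\geq3$.
For $0\leq\tau\leq z$ integration gives
\[
\varphi(\tau)=\frac{\sinh(z-\tau)-(z-\tau)\cosh\tau}{\sinh z-z}.
\]
Hence $\varphi'(0)=-\kappa$ and $\varphi''=\varphi+2\sinh\tau/(\sinh z-z)$.
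Up to its first zero $\varphi$ is therefore convex and at least
$1-\kappa\tau$. Since $\kappa/8<1/6$, the first claim follows. The second
follows from
\[
-32\int_0^z\varphi(\tau)e^\tau\,d\tau=8e^z+16-8(1+\kappa)z.\qedhere
\]
\end{proof}

\begin{theorem}\label{leastsplit}
If $T\geq24$ and no prime less than $e^T$ splits in $k$, then
\[
1.05\log D>8e^{T/8}-2.3\,T+16.
\]
\end{theorem}

\begin{proof}
We apply Theorem~\ref{Weil} to $F(t)=f(t)/\cosh(3t/8)$. Division by a
hyperbolic cosine is the device used for unconditional discriminant bounds by
Odlyzko and Poitou (see \cite{Po}). On the lines
$\operatorname{Re}s=1/2\pm3/8$ we have
\[
\operatorname{Re}\Phi(s)=\int_\R f(t)\cos(t\operatorname{Im}s)\,dt\geq0.
\]
As $\Phi$ is bounded between these lines, $\operatorname{Re}\Phi\geq0$ there
by the maximum principle. By Theorem~\ref{QRH} and the functional equation,
the sum over $\rho$ is thus nonnegative.

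For $0\leq t\leq6$, Lemma~\ref{testf} and $1-1/\cosh x\leq x/2$ give
$1-F(t)\leq t/6+3t/16$. For $t>6$ we have $1-F(t)\leq2$. So $1-F(t)\leq t/2$
for all $t\geq0$, and the first two terms of the formula add up to at least
$2(\gamma+\log8\pi)-\pi^2/2>2.66$.

We have $0\leq e^{t/8}-\cosh(t/2)/\cosh(3t/8)\leq e^{-5t/8}$ for $t\geq0$.
Since $f\geq0$ on $[0,6]$ and $4\int_6^\infty e^{-5t/8}\,dt<0.16$, the third
term is at least $8e^{T/8}-2.3\,T+16-0.16$.

In the last term the split primes contribute $0$. A summand with
$N\fp^m\leq e^6$ is nonnegative, and any other contributes at least
$-4N\fp^{-7m/8}\log N\fp$. By the bound $\sum_{j\leq x}\Lambda(j)<1.04x$
\cite[Theorem 12]{RS} and partial summation, the loss from the inert primes is
at most
\[
8\sum_{j>e^3}\Lambda(j)j^{-7/4}\leq8\cdot1.04\cdot\tfrac73e^{-9/4}<2.05.
\]
The loss from the ramified primes is at most
\[
\sum_{p\mid D}\frac{4e^{-21/4}}{1-2^{-7/8}}\log p<0.05\log D.
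\]
Since $2.66-0.16-2.05>0$, the theorem follows.
\end{proof}

\begin{corollary}\label{quadbound}
The least prime $\ell$ which splits in $k$ satisfies
$\ell<\max\{e^{24},((\log D)/5.7)^8\}$. If $E(k)=E$, then $D<(5E)^{16E}$.
\end{corollary}

\begin{proof}
If $T=\log\ell\geq24$, then $2.3\,T-16<2e^{T/8}$, and
Theorem~\ref{leastsplit} gives $\log D>5.7\,\ell^{1/8}$. This is the first
claim.

By Lemma~\ref{split} we have $D<4\ell^E$. If $\ell<e^{24}$, this is less than
$5^{16E}$. Otherwise we use $\log x\leq\log\mu-1+x/\mu$ with $x=(\log D)/5.7$
and $\mu=16E/5.7$, and obtain
\[
\log D<\log4+8E\log x\leq\log4+8E\log(1.04E)+\tfrac12\log D.
\]
Hence $D<16(1.04E)^{16E}<(5E)^{16E}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainE}]
The bound follows from Lemma~\ref{subfield} and Corollary~\ref{quadbound}. It
implies finiteness because $K$ is generated by its imaginary quadratic
subfields.
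\end{proof}

\begin{remark}\label{notenough}
For $E(k)=3$, Theorem~\ref{leastsplit} and Lemma~\ref{split} only give
$D<4e^{72}\approx7\cdot10^{31}$, whereas Theorem~\ref{EKNtable} ends at $D_0$.
\end{remark}

\section{The case $u=3$ without ERH}

The aim of this section is the following statement, whose proof does not use
Theorem~\ref{QRH}.

\begin{theorem}\label{key}
Assume that $D>D_0$ has at most two prime divisors and that $E(k)\mid6$. Then
$L(s,\chi)$ has a zero in the interval $(31/32,1)$.
\end{theorem}

We compare a lower and an upper bound for $h(k)$. The lower bound is Hecke's
argument (see \cite{La}) with explicit constants.

\begin{lemma}\label{lower}
Let $D>D_0$ and let $p$ be a prime divisor of $D$. If $L(s,\chi)$ has no zero
in $(31/32,1)$, then
\[
h(k)\geq0.0177\,(1+1/p)\,D^{31/64}.
\]
\end{lemma}

\begin{proof}
Put $\lambda=2\pi/\sqrt D$ and $\theta(t)=\sum_\fa e^{-\lambda tN\fa}$, the sum
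being over the nonzero integral ideals of $k$. Hecke's formula reads
\[
\lambda^{-s}\Gamma(s)\zeta(s)L(s,\chi)
=\frac{h(k)}{2s(s-1)}+\int_1^\infty\theta(t)(t^{s-1}+t^{-s})\,dt.
\]
Take $s=31/32$. Then $\zeta(s)<0\leq L(s,\chi)$, and hence
\[
h(k)\geq2s(1-s)\int_1^\infty\theta(t)t^{s-1}\,dt.
\]
Let $\fp$ be the prime ideal above $p$. The ideals $(m)$ and $m\fp$ show that
$\theta(t)$ is at least
\[
\theta_0(t)=\sum_{m\geq1}\bigl(e^{-\lambda tm^2}+e^{-\lambda tpm^2}\bigr).
\]
We have $\int_0^\infty\theta_0(t)t^{s-1}\,dt
=(1+p^{-s})\lambda^{-s}\Gamma(s)\zeta(2s)$. Moreover
$\theta_0(t)\leq\sqrt{\pi/(\lambda t)}$, so the integral over $(0,1)$ is at
most $1.51D^{1/4}$. With $2s(1-s)=31/512$, $\Gamma(s)>1.019$,
$\zeta(2s)>1.707$ and $(2\pi)^{-s}>0.1685$ we get
\[
h(k)\geq0.01773\,(1+1/p)D^{31/64}-0.1D^{1/4}.
\]
This suffices, since $D^{15/64}>6\cdot10^4$.
\end{proof}

For the upper bound let $k'=\Q(\sqrt{3D})$, and let $r$ and $r'$ be the
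$3$-ranks of $\Cl(k)$ and $\Cl(k')$.

\begin{theorem}[Scholz \cite{Sch}]\label{Scholz}
We have $r\leq r'+1$.
\end{theorem}

A prime $\ell\equiv2\pmod3$ which is inert in $k$ splits in $k'$, and small
split primes limit the $3$-torsion. This is how Ellenberg and Venkatesh
\cite{EV} prove $3^r\ll_\varepsilon D^{1/3+\varepsilon}$. Chan and Koymans
\cite{CK} have since lowered the exponent. For our purpose the constant
matters, and we prove the following lemma in Section~\ref{lastsec}.

\begin{lemma}\label{upper}
Assume that $D>D_0$ has at most two prime divisors, and let $p$ be the
smallest one. If no prime $\ell\leq(D/4)^{1/6}$ splits in $k$, then
\[
3^{r'}\leq0.062\,(1+1/p)\,D^{1/3}(\log D+7.1).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{key}]
By Lemma~\ref{split}~(1) the hypothesis of Lemma~\ref{upper} holds. By genus
theory $\Cl(k)$ is $C_3^r$ or $C_2\times C_3^r$, so Theorem~\ref{Scholz} gives
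$h(k)\leq6\cdot3^{r'}$. Suppose that there is no zero in $(31/32,1)$. Then
Lemmas~\ref{lower} and \ref{upper} yield
\[
\frac{D^{29/192}}{\log D+7.1}\leq\frac{6\cdot0.062}{0.0177}<21.1.
\]
The left side increases with $D$, and at $D=D_0$ it exceeds $1244/54.3>22.9$.
This is a contradiction.
\end{proof}

Theorems~\ref{EKNtable}, \ref{QRH} and \ref{key} now give

\begin{corollary}\label{quad3}
If $\Cl(k)\simeq C_3^r$, then $D\leq4027$. If $\Cl(k)\simeq C_2\times C_3^r$,
then $D\leq5761140$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $u=3$. The first part of Corollary~\ref{quad3} shows that $I=\tilde I$.
If $q^*\in R_{p^*}$, then $\Q(\sqrt{p^*q^*})$ has class group
$C_2\times C_3^r$, so $|p^*|q^*\leq5761140$. This is the range from which
$\tilde R_{p^*}$ is computed in \cite[\S4]{KK}, so $R_{p^*}=\tilde R_{p^*}$.
By Theorem~\ref{KKforms} the tables in \cite[\S4]{KK} are complete, and they
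give the stated numbers.
\end{proof}

\begin{remark}
Aiken, Ross, Shvydkoy and Xue \cite{ARSX} find $29$ imaginary quadratic orders
with class group of exponent $3$. They use ERH only for the maximal orders.
By Corollary~\ref{quad3} their list is complete as well.
\end{remark}

\section{The case $u=5$ without ERH}

Now let $u=5$. Reflection at $5$ leads to a quartic field, for which we have
no bound strong enough to replace Lemma~\ref{upper}. We therefore work with
split primes alone.

\begin{lemma}\label{bounds5}
If $p^*\in I$, then $|p^*|<10^{54}$. If moreover $q^*\in R_{p^*}$, then
$q^*<10^{66}$.
\end{lemma}

\begin{proof}
Let $e^T$ be the least split prime of $\Q(\sqrt{p^*})$, so that
$|p^*|<4e^{5T}$ by Lemma~\ref{split}~(1). If $T\geq24.5$, then
Theorem~\ref{leastsplit} gives $8e^{T/8}<7.55\,T-14.5$. This fails at
$T=24.5$, where the two sides are $171.04\ldots$ and $170.47\ldots$. It fails
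for larger $T$ too, since the left side grows faster. Thus
$|p^*|<4e^{122.5}<e^{124}<10^{54}$.

For the second claim we may assume that $q$ is odd. Let $e^T$ be the least
split prime of $\Q(\sqrt{p^*q^*})$. By Lemma~\ref{split}~(2) we have
$q\leq4e^{5T}$, so $\log|p^*q^*|<124+\log4+5T$. If $T\geq30.1$, then
Theorem~\ref{leastsplit} gives $8e^{T/8}<7.55\,T+115.7$. At $T=30.1$ the two
sides are $344.4\ldots$ and $342.9\ldots$, so this fails in the same way. Thus
$q<4e^{150.5}<10^{66}$.
\end{proof}

The set $\tilde I$ has $36$ elements. Apart from $-12451$ and $-37363$, they
have absolute value at most $2683$ \cite[\S5]{KK}. For $p^*\in\tilde I$ the
search for $\tilde R_{p^*}$ in \cite[\S6]{KK} runs through the possible values
$\ell$ of the least split prime of $\Q(\sqrt{p^*q^*})$. ERH is used only to
stop the search once $\ell>(1.881\log(4p\ell^5)+6.18)^2$, which does not happen
for $\ell<8000$. So that search and the table in \cite[\S5]{KK} prove the
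following without ERH.

\begin{lemma}[Kl\"uners and Komatsu {\cite[\S\S5, 6]{KK}}]\label{KKsearch}
Let $p^*\in\tilde I$ and $q^*\in R_{p^*}$. If a prime less than $8000$ splits
in $\Q(\sqrt{p^*q^*})$, then $q^*\in\tilde R_{p^*}$. Every element of
$\tilde R_{p^*}$ is less than $4000$ or is one of
\begin{equation}\label{nine}
7829,\ 9461,\ 9973,\ 11177,\ 12157,\ 19301,\ 21661,\ 22717,\ 38729.
\end{equation}
\end{lemma}

\begin{lemma}\label{small}
(1) If $D<1.9\cdot10^8$, then a prime less than $8000$ splits in $k$.
\newline
(2) A real quadratic field has an inert prime less than $4000$ if its
discriminant is at most $2683\cdot37363$, or if it is $\Q(\sqrt{p^*q^*})$ with
$p^*,q^*\in\tilde I$.
\end{lemma}

\begin{proof}
(1) A class of order greater than $2$ contains an ideal of norm at most
$\sqrt{D/3}$, and this ideal has a split prime factor. If there is no such
class, then $D\leq5460$ by Theorem~\ref{EKNtable}. In that case one of $D+1$
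and $D+4$ is odd, and its prime factors split.

(2) By Trevi\~no \cite{Tr}, a real quadratic field of discriminant
$\Delta>1596$ has an inert prime at most $\Delta^{0.45}$. For $\Delta\leq1596$
there is one below $\Delta$. This covers all cases except
$\Delta=12451\cdot37363$, where $5$ is inert.
\end{proof}

\begin{lemma}\label{triq}
Let $K=\Q(\sqrt{p_1^*},\sqrt{p_2^*},\sqrt{p_3^*})$ be as in
Theorem~\ref{KKforms}. If one of the $p_i^*$ lies in $\tilde I$, then $K$
occurs in the list of \cite{KK}.
\end{lemma}

\begin{proof}
Since $4\cdot8000^5<D_0$, Lemmas~\ref{subfield} and \ref{split}~(2) show:
\begin{itemize}
\item[($*$)] no prime less than $8000$ splits in an imaginary quadratic
subfield of $K$ which is ramified at a prime greater than $D_0$.
\end{itemize}

We first prove that all negative $p_i^*$ lie in $\tilde I$. Otherwise we may
assume that $p_1^*\in\tilde I$, $p_2^*<0$ and $p_2>D_0$. The quadratic
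subfields of $\Q(\sqrt{p_1^*},\sqrt{p_3^*})$ are $\Q(\sqrt{p_1^*})$, a real
field $M$ and an imaginary field $k_0$. By ($*$), every prime less than $8000$
is inert in $\Q(\sqrt{p_2^*})$. If such a prime were inert in $M$, it would
split in the third quadratic subfield of $M(\sqrt{p_2^*})$, contrary to ($*$).
So $M$ has no inert prime less than $8000$.

By Lemma~\ref{small}~(2) it follows that $p_3>D_0$ if $p_3^*<0$, and
$p_3>10^8$ if $p_3^*>0$. By Lemma~\ref{small}~(1), some prime $\ell<8000$
splits in $\Q(\sqrt{p_1^*})$. It is neither ramified nor inert in $M$, so it
splits in $k_0$. If $p_3^*<0$, then $k_0=\Q(\sqrt{p_3^*})$, and this
contradicts ($*$). If $p_3^*>0$, then $k_0=\Q(\sqrt{p_1^*p_3^*})$, and this
contradicts Lemma~\ref{KKsearch}.

It remains to show that $p_3^*\in\tilde R_{p_j^*}$ for $j=1,2$ when $p_3^*>0$.
Put $k_j=\Q(\sqrt{p_j^*p_3^*})$. By Lemma~\ref{small}~(2), some prime
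$\ell<4000$ is inert in $\Q(\sqrt{p_1^*p_2^*})$. Either $\ell=p_3$, or $\ell$
splits in one of $k_1$ and $k_2$. By Lemma~\ref{KKsearch}, $p_3^*$ is therefore
less than $4000$ or occurs in \eqref{nine}.

By the same lemma it is now enough to find a split prime less than $8000$ in
each $k_j$. Lemma~\ref{small}~(1) provides one if $p_3^*<4000$ or
$|p_j^*|\leq2683$. In the remaining case both $2$ and $3$ are inert in
$\Q(\sqrt{p_j^*})$ by Lemma~\ref{split}~(1). Each number in \eqref{nine} is
$5\bmod8$ or $2\bmod3$, so $2$ or $3$ is inert in $\Q(\sqrt{p_3^*})$ and
splits in $k_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main5}]
Part (1) follows from Theorem~\ref{KKforms} and Lemma~\ref{bounds5}. If $n=3$
and $K$ is not in the list, then Lemmas~\ref{bounds5} and \ref{triq} give
$D_0<|p_i^*|<10^{54}$ for $i=1,2$. This proves (2).
\end{proof}

\section{The $3$-rank of the reflected field}\label{lastsec}

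We finally prove Lemma~\ref{upper}, and we keep its hypotheses throughout. The
discriminant of $k'$ is $D'=3D$ if $p\neq3$, and $D'=D/3$ if $p=3$. In
particular $D'>10^{20}$. Let $\chi'$ be the character of $k'$ and
$\varepsilon>1$ its fundamental unit. The class number formula reads
\begin{equation}\label{cnf}
h(k')\log\varepsilon=\tfrac12\sqrt{D'}\,L(1,\chi').
\end{equation}
An integral ideal is called primitive if no rational integer greater than $1$
divides it. The first lemma is the classical measurement of the time which a
closed geodesic spends in the cusp of the modular surface.

\begin{lemma}\label{packing}
For every ideal class $\mathcal C$ of $k'$ we have
\[
\sum_{\fb}\arcosh\frac{\sqrt{D'}}{2N\fb}\leq\log\varepsilon,
\]
where $\fb$ runs over the primitive ideals in $\mathcal C$ with
$N\fb<\sqrt{D'}/2$.
\end{lemma}

\begin{proof}
Fix an ideal $\fa\in\mathcal C^{-1}$, and write $\bar\alpha$ for the conjugate
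of $\alpha\in k'$. For $t\in\R$ the map
$\alpha\mapsto(e^t\alpha,e^{-t}\bar\alpha)$ embeds $\fa$ as a lattice of
covolume $V=N\fa\sqrt{D'}$ in $\R^2$. A generator $\alpha$ of $\fa\fb$ is a
primitive vector of this lattice, with squared length
\[
2N\fa\,N\fb\,\cosh(2t+\log|\alpha/\bar\alpha|).
\]
The $t$ for which this is less than $V$ form an interval $J_\alpha$ of length
$\arcosh(\sqrt{D'}/(2N\fb))$. Two vectors of squared length less than $V$ are
linearly dependent. So $J_\alpha$ and $J_\beta$ are disjoint unless
$\beta=\pm\alpha$. Moreover $J_{\varepsilon\alpha}=J_\alpha-\log\varepsilon$.
Hence, if we choose one generator for each $\fb$, the corresponding intervals
embed disjointly into $\R/(\log\varepsilon)\Z$.
\end{proof}

Sharper forms of the next estimate are known. We include a short proof by the
method of Louboutin \cite{Lo}.

\begin{lemma}\label{Lone}
We have $L(1,\chi')\leq\frac12\log D'+2$. If $3\mid D'$, then
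$L(1,\chi')\leq\frac13\log D'+2$.
\end{lemma}

\begin{proof}
The functional equation of the theta series of $\chi'$ gives
\[
L(1,\chi')=\sum_{m\geq1}\chi'(m)W(m),\qquad
W(x)=\frac1{\sqrt{D'}}\int_1^\infty e^{-\pi x^2t/D'}(t^{-1/2}+t^{-1})\,dt.
\]
The function $W$ is positive and decreasing. Put
\[
A=\int_1^\infty e^{-\pi t/D'}\,\frac{dt}t\leq\log(D'/\pi)+e^{-1}<\log D'-0.7.
\]
For $x\geq1$ we have $W(x)\leq1/x+A/\sqrt{D'}<1/x+0.01$. From
$\int_1^\infty e^{-ax^2}dx\leq\frac12e^{-a}\sqrt{\pi/a}$ we get
$\int_1^\infty W(x)\,dx\leq(A+2)/2$. The two claims now follow from
\[
\sum_{m\geq1}W(m)\leq W(1)+\int_1^\infty W,\qquad
\sum_{3\nmid m}W(m)\leq W(1)+W(2)+\frac23\int_1^\infty W.\qedhere
\]
\end{proof}

Put $y=(D'/12)^{1/6}$. Then $1431<y\leq(D/4)^{1/6}$, so no prime up to $y$
splits in $k$. Prime ideals of $k'$ alone would be too few for our purpose, so
we count all small primitive ideals, by a convolution argument in the manner
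of Chebyshev. Let $P(z)$ be the number of primitive ideals of $k'$ which are
prime to $6$ and have norm at most $z$. Put $\delta=1-1/p$ if $p\geq5$, and
$\delta=1$ otherwise.

\begin{lemma}\label{count}
For $1\leq z\leq y$ we have $P(z)\geq(\delta z-4)/3$.
\end{lemma}

\begin{proof}
Let $a(m)$ be the number of primitive ideals of norm $m$ if $(m,6)=1$, and let
$a(m)=0$ otherwise. Let $\psi$ be the nontrivial character modulo $6$, and let
$b=a*\psi$ be the Dirichlet convolution. Then $b$ is multiplicative and
supported on integers prime to $6$. For a prime $\ell\geq5$ we have
\[
\sum_{j\geq0}b(\ell^j)X^j=\frac{1+X}{(1-\chi'(\ell)X)(1-\psi(\ell)X)}.
\]
If $\ell\leq y$ and $\ell\nmid D$, then
$\chi'(\ell)=\chi(\ell)\psi(\ell)=-\psi(\ell)$, and the series is $1/(1-X)$.
If $\ell\mid D$, it is $1$ or $(1+X)/(1-X)$. So for $m\leq y$ we have
$b(m)\geq0$, and $b(m)=1$ when $(m,6D)=1$. All partial sums of $\psi$ are $0$
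or $1$. Therefore
\[
P(z)\geq\sum_{m\leq z}a(m)\sum_{j\leq z/m}\psi(j)=\sum_{m\leq z}b(m)
\geq\#\{m\leq z:(m,6D)=1\}.
\]
A prime divisor of $D$ other than $p$ exceeds $y$, so the last condition is
equivalent to $(m,6p)=1$. For every $x\geq0$, the number of positive integers
up to $x$ which are prime to $6$ differs from $x/3$ by at most $2/3$. We apply
this to $x=z$ and, if $p\geq5$, also to $x=z/p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{upper}]
Let $S$ be the sum of $\arcosh(\sqrt{D'}/(2N\fb))$ over all primitive ideals
$\fb$ with $N\fb<\sqrt{D'}/2$ whose class is a cube. There are $h(k')/3^{r'}$
such classes. Lemma~\ref{packing} and \eqref{cnf} give
\begin{equation}\label{EVineq}
3^{r'}\leq\frac{\sqrt{D'}\,L(1,\chi')}{2S}.
\end{equation}

We construct many such $\fb$. The class of a ramified prime ideal has order at
most $2$, so it is a cube. Write a primitive ideal $\fa$ prime to $6$ as
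$\fa_1\fa_2$, where $\fa_1$ is composed of ramified and $\fa_2$ of split prime
ideals, and put $\fa^\flat=\fa_1\fa_2^3$. The ideal $\fa^\flat$ is primitive,
determines $\fa$, lies in the class of $\fa^3$, and has norm at most
$(N\fa)^3$.

Let $\mathcal B$ be the set of the following products $\fc=\fc_2\fc_3$.
\begin{itemize}
\item If $p\neq2$, then $2$ is inert in $k$ and splits in $k'$ as
$\fl\bar\fl$. We let $\fc_2$ be $(1)$, $\fl^{3j}$ or $\bar\fl^{3j}$ with
$1\leq j\leq4$. If $p=2$, we let $\fc_2$ be $(1)$ or the ramified prime ideal
above $2$.
\item If $p\neq3$, we let $\fc_3$ be $(1)$ or the ramified prime ideal above
$3$. If $p=3$, we let $\fc_3=(1)$.
\end{itemize}
The ideals $\fb=\fc\fa^\flat$ are distinct and primitive, and their classes
are cubes.

Fix $\fc\in\mathcal B$ and put $x=y(N\fc)^{-1/3}$, so that $1\leq x\leq y$.
Let $N\fa\leq x$. Since $\sqrt{D'}/2=\sqrt3\,y^3$, we have
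$\sqrt{D'}/(2N\fb)\geq\sqrt3\,(x/N\fa)^3$. For $v\geq1$ we have
$\arcosh(\sqrt3\,v)\geq\eta+\log v$, where
$\eta=\log(\sqrt2+\sqrt3)=1.146\ldots$. By Lemma~\ref{count}, the contribution
of $\fc$ to $S$ is therefore at least
\[
\eta P(x)+3\int_1^xP(z)\,\frac{dz}z
\geq1.38\,\delta x-(2.6+4\log y)\geq1.38\,\delta x-0.023\,y.
\]
In the last step we used $y>1431$. With
$w=\sum_{\fc\in\mathcal B}(N\fc)^{-1/3}$ we obtain
\[
S\geq(1.38\,\delta w-0.023\,\#\mathcal B)\,y.
\]
The three cases are as follows. In the first row we use
$(1+1/p)\delta\geq0.96$ and $1+1/p\leq1.2$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}
\hline
 & \#\mathcal B & w & (1+1/p)S/y\\ \hline
p\geq5 & 18 & \frac{23}8(1+3^{-1/3})>4.86 & >5.9\\ \hline
p=2 & 4 & (1+2^{-1/3})(1+3^{-1/3})>3.03 & >5.9\\ \hline
p=3 & 9 & \frac{23}8 & >5\\ \hline
\end{array}
\]

We insert this and Lemma~\ref{Lone} into \eqref{EVineq}. For $p\neq3$ we have
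$D'=3D$ and $y=(D/4)^{1/6}$, so
\[
\frac{3^{r'}}{1+1/p}\leq
\frac{\sqrt{3D}\cdot\frac13(\log D+7.1)}{2\cdot5.9\,(D/4)^{1/6}}
<0.062\,D^{1/3}(\log D+7.1).
\]
For $p=3$ we have $D'=D/3$ and $y=(D/36)^{1/6}$, so
\[
\frac{3^{r'}}{1+1/p}\leq
\frac{\sqrt{D/3}\cdot\frac12(\log D+3)}{2\cdot5\,(D/36)^{1/6}}
<0.053\,D^{1/3}(\log D+3).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARSX} D. Aiken, E. Ross, D. Shvydkoy and H. Xue,
\emph{Boundary CM points and class groups of small exponent},
arXiv:2605.26020.

\bibitem{BK} D. W. Boyd and H. Kisilevsky,
\emph{On the exponent of the ideal class groups of complex quadratic fields},
Proc. Amer. Math. Soc. \textbf{31} (1972), 433--436.

\bibitem{CK} S. Chan and P. Koymans,
\emph{A new pointwise bound for $3$-torsion of class groups},
arXiv:2505.00611.

\bibitem{CT} Cureton and Thorner, preprint (2026) on the zero-free half-plane
$\operatorname{Re}s>31/32$ for Dedekind zeta functions, as quoted in
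\cite[\S1]{Ki}.

\bibitem{EV} J. S. Ellenberg and A. Venkatesh,
\emph{Reflection principles and bounds for class group torsion},
Int. Math. Res. Not. (2007), Art. ID rnm002.

\bibitem{EKN} A.-S. Elsenhans, J. Kl\"uners and F. Nicolae,
\emph{Imaginary quadratic number fields with class groups of small exponent},
Acta Arith. \textbf{193} (2020), 217--233.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer,
\emph{Some applications of the quasi-Riemann hypothesis to class groups and
small generators of number fields}, arXiv:2610.18491.

\bibitem{HB} D. R. Heath-Brown,
\emph{Imaginary quadratic fields with class group exponent $5$},
Forum Math. \textbf{20} (2008), 275--283.

\bibitem{Ki} I. Kimura,
\emph{Imaginary quadratic fields of class number at most $2000$},
arXiv:2610.21511.

\bibitem{KK} J. Kl\"uners and T. Komatsu,
\emph{Imaginary multiquadratic number fields with class group of exponent $3$
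and $5$}, arXiv:2004.03308.

\bibitem{La} E. Landau,
\emph{\"Uber die Klassenzahl imagin\"ar-quadratischer Zahlk\"orper},
Nachr. Ges. Wiss. G\"ottingen (1918), 285--295.

\bibitem{Lo} S. Louboutin,
\emph{Majorations explicites de $|L(1,\chi)|$},
C. R. Acad. Sci. Paris S\'er. I \textbf{316} (1993), 11--14.

\bibitem{OA1} OpenAI,
\emph{The quasi-Riemann hypothesis: a zero-free half-plane
$\operatorname{Re}s>7/8$}, preprint, September 30, 2026,
github.com/openai/math.

\bibitem{OA2} OpenAI,
\emph{The quasi-Riemann hypothesis} (alternate proof for
$\operatorname{Re}s>11/12$), preprint, October 5, 2026,
github.com/openai/math.

\bibitem{Po} G. Poitou, \emph{Sur les petits discriminants},
S\'eminaire Delange--Pisot--Poitou \textbf{18} (1976/77), exp. 6.

\bibitem{RS} J. B. Rosser and L. Schoenfeld,
\emph{Approximate formulas for some functions of prime numbers},
Illinois J. Math. \textbf{6} (1962), 64--94.

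\bibitem{Sch} A. Scholz,
\emph{\"Uber die Beziehung der Klassenzahlen quadratischer K\"orper
zueinander}, J. Reine Angew. Math. \textbf{166} (1932), 201--203.

\bibitem{Tr} E. Trevi\~no,
\emph{The least inert prime in a real quadratic field},
Math. Comp. \textbf{81} (2012), 1777--1797.

\bibitem{We} P. J. Weinberger,
\emph{Exponents of the class groups of complex quadratic fields},
Acta Arith. \textbf{22} (1973), 117--124.

\end{thebibliography}
\end{document}
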